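\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\K{\mathbb{K}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\M{\mathbb{M}}
\newcommand\bS{\mathbb{S}}
\newcommand\cO{\mathcal{O}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\BAut{\operatorname{BAut}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\ad{\operatorname{ad}}
\newcommand\id{\mathrm{id}}

\title{Commutativity of the homotopy sets of automorphism groups\\ of Kirchberg algebras}
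\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the UCT Kirchberg algebras $A$, unital or not and with arbitrary K-groups, for which the groups $[X,\Aut A]$ are commutative.
For unital $A$, commutativity for all compact metrizable $X$ is equivalent to strong self-absorption.
Commutativity for all finite CW-complexes holds for a larger explicit list of algebras, and it is equivalent both to $\BAut A$ being an H-space and to its being an infinite loop space.
Outside this list, complexes of dimension $d$ give nilpotency class at least $\lfloor d/2\rfloor$, and this bound is optimal.
\end{abstract}

\section{Introduction}
Izumi and Sogabe \cite{IS} expressed the multiplication of $[X,\Aut\cO_{n+1}]$ through the Bockstein map of mod $n$ K-theory.
They found a five-dimensional complex for which this group is non-commutative, and concluded that $\BAut\cO_{n+1}$ has no H-space structure for $2\leq n<\infty$.
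Building on Dadarlat's description of the underlying sets \cite{D}, Sogabe treated $\M_n(\cO_\infty)$ in \cite{S1}, and in \cite[Section 2.6]{S2} he gave the multiplication for all unital UCT Kirchberg algebras with finitely generated K-groups (see also \cite{Ka} for equivariant results).
Strongly self-absorbing algebras $D$ behave in the opposite way: Dadarlat and Pennig \cite{DP} proved that $\Aut D$ is contractible, refining \cite{DW}, and that $\BAut(D\otimes\K)$ is an infinite loop space.

The main purpose of this paper is to decide, for every UCT Kirchberg algebra $A$, which of these two behaviours occurs. No finite generation is assumed.
We show in Theorem \ref{main} that $[X,\Aut A]$ is commutative for all finite CW-complexes $X$ if and only if $\BAut A$ is an H-space, if and only if it is an infinite loop space, and we list the K-groups for which this happens.
Besides the strongly self-absorbing algebras, the unital part of the list contains continuum many algebras, whose $K_0$-groups are pure subgroups of products of $p$-adic integers. Their locally trivial bundles are classified by $\prod_{k\geq1}H^{2k}(X;\R)$.

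Outside the list, commutativity fails already in dimension four, and the largest nilpotency class of $[X,\Aut_0A]$ in dimension $d$ lies between $\lfloor d/2\rfloor$ and $d$.
Both bounds are attained.
For $\cO_{n+1}$ the exact value is $\lceil d/2\rceil$, so the smallest non-commutative example has dimension three (Theorem \ref{class}).

Our second purpose is to answer the same question for compact metrizable spaces (Theorem \ref{compact}).
Here we obtain a converse to the contractibility theorem of Dadarlat and Pennig: a unital UCT Kirchberg algebra is strongly self-absorbing if and only if all the groups $[X,\Aut A]$ are commutative, or merely nilpotent.
The formula for the multiplication that we start from is essentially due to Dadarlat and Sogabe, and the use of products of Moore spaces to detect commutators comes from \cite{IS}.

We close the introduction with our conventions.
Apart from multiplier algebras, all C*-algebras are separable and nuclear.
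The group $\Aut A$ carries the point-norm topology, $\Aut_0A$ is the path component of the identity, and classifying spaces are replaced by weakly equivalent CW-complexes.
We compose KK-elements from right to left, write $\sim$ for KK-equivalence, and suppress permutations of tensor factors.
We put $S=C_0(\R)$ and identify $S\otimes S$ with $\C$ by Bott periodicity.
For a pointed compact space $X$, the algebra $C_0(X)$ consists of the functions vanishing at the base point.
The $k$-sphere is $\bS^k$, and $M_p=\bS^1\cup_pe^2$ is the Moore space.

The symbols $\Z_n$, $\Z_{p^\infty}$, $\Z_{(p)}$ and $\hat\Z_p$ stand for the cyclic group, the Pr\"ufer group, the localization at $p$ and the $p$-adic integers.
An abelian group is reduced if it has no non-zero divisible subgroup.
We write $K_*=K_0\oplus K_1$ and $KK_*=KK_0\oplus KK_1$.
Background can be found in \cite{Bl,MN,RS} for KK-theory, in \cite{P,R} for Kirchberg algebras, and in \cite{F} for abelian groups.

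\section{KK-theory with coefficients}
This section collects the algebraic tools.
We use the following consequences of the UCT freely.
Every pair of countable abelian groups is the K-theory of a commutative C*-algebra.
Between UCT algebras, homomorphisms of K-groups lift to KK-elements, and lifts of isomorphisms are KK-equivalences.

A Kirchberg algebra $A$ is either unital or stable.
If $A$ is unital, let $u=[1_A]_0\in KK(\C,A)$, let $C_u$ be the mapping cone of $\C\to A$, and put $Q=S\otimes C_u$.
The Puppe sequence gives an exact triangle
\begin{equation}\label{tri}
\C\xrightarrow{u}A\xrightarrow{q}Q\xrightarrow{\delta}S,
\end{equation}
where $q$ comes from the inclusion $S\otimes A\subset C_u$. In particular, $K_0(Q)=K_0(A)/\Z u$.
If $A$ is stable, we put $Q=A$ and $q=\id_A$.
In both cases we set
$$I(B)=KK(Q,B\otimes A),\qquad x\times y=(\id_{B'}\otimes xq)\,y\in I(B\otimes B')$$
for $x\in I(B)$ and $y\in I(B')$.
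This product is associative, and natural for KK-elements in $B$ and $B'$.
Restriction to the diagonal makes $I(C(X))$ a ring, whose product we write as $xy$.
In the stable case, $I$ and its product do not change when $A$ is replaced by the stable Kirchberg algebra KK-equivalent to $S\otimes A$, so we may then interchange $K_0(A)$ and $K_1(A)$.

For $v\in K_0(E\otimes A)$ and $\xi\in KK(Q,F)$, we define
$$\theta_{v,\xi}=v\otimes\xi\in I(E\otimes F),\qquad \langle\xi,v\rangle=(\id_E\otimes\xi q)\,v\in K_0(E\otimes F).$$
These elements multiply like rank one operators:
\begin{equation}\label{rankone}
\theta_{v,\xi}\times\theta_{v',\xi'}=\langle\xi,v'\rangle\otimes\theta_{v,\xi'}.
\end{equation}

For a prime $p$, we have $\cO_{p+1}\sim C_0(M_p)$ and an exact triangle
\begin{equation}\label{modp}
\C\xrightarrow{p}\C\xrightarrow{\eta}\cO_{p+1}\xrightarrow{\partial}S.
\end{equation}
The UCT gives $KK(\cO_{p+1},\cO_{p+1})=\Z_p$. Thus $p\cdot\id_{\cO_{p+1}}=0$, also for $p=2$.

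\begin{lem}\label{power}
Let $P\sim\cO_{p+1}$, and let $\epsilon$ generate $K_0(P)$.
If $z\in KK(B,B')$ is not divisible by $p$, then $\epsilon^{\otimes c}\otimes z\neq0$ for all $c\geq0$.
\end{lem}
\begin{proof}
We may assume $P=\cO_{p+1}$ and $\epsilon=\eta$.
By \eqref{modp}, the kernel of $z\mapsto\eta\otimes z$ is $pKK(B,B')$.
Hence $\eta\otimes z$ is a non-zero element of a group annihilated by $p$.
It is therefore not divisible by $p$, and we can iterate.
\end{proof}

We also need two lemmas on abelian groups.
Recall that $\Ext(H,F)\to\Ext(H',F)$ is surjective for $H'\subset H$, and that $\Ext(H,F)$ is divisible if $H$ is torsion-free.
If $F$ is countable and torsion-free with $F\neq pF$, then
\begin{equation}\label{big}
|\Ext(\Z[1/p],F)|=2^{\aleph_0},
\end{equation}
because this group is the cokernel of $F\to\Ext(\Z_{p^\infty},F)=\varprojlim F/p^kF$.

\begin{lem}\label{orth}
Let $H$ and $F$ be countable abelian groups with $\Hom(H,F)=\Ext(H,F)=0$.
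\begin{itemize}
\item[$(1)$] Every prime $p$ acts bijectively on at least one of $H$ and $F$.
\item[$(2)$] If $F$ is non-zero and torsion-free, then $H$ is a torsion group.
\end{itemize}
\end{lem}
\begin{proof}
(1) The functor $\mathrm{RHom}(H,-)$ vanishes on $F$, and hence on the complex $F\xrightarrow{p}F$.
This complex is quasi-isomorphic to the direct sum of its homology groups, which are vector spaces over $\Z_p$.
If one of them is non-zero, we get $\Hom(H,\Z_p)=\Ext(H,\Z_p)=0$.
Thus $H=pH$ and $H$ has no element of order $p$.

(2) Suppose that $H$ is not torsion.
Then $\Hom(H,\Q)\neq0$, so $F$ is not divisible, and $F\neq pF$ for some $p$.
By (1), the group $H$ contains $\Z[1/p]$, and \eqref{big} gives $\Ext(H,F)\neq0$.
\end{proof}

Let $G$ be reduced and torsion-free with $|G/pG|\leq p$ for every prime $p$.
Then $G$ is a pure subgroup of
$$\hat G=\varprojlim G/nG\cong\prod_{p\,:\,G\neq pG}\hat\Z_p,$$
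and $\hat G/G$ is a rational vector space.
We regard $\hat G$ as a ring through this isomorphism.
Every homomorphism $G\to\hat G$ extends to $\hat G$, and so it is the multiplication by an element of $\hat G$.

\begin{lem}\label{rigid}
Let $G$ be as above, countable and non-zero, and let $\lambda\in\End G$.
If $\ad\lambda=\lambda_*-\lambda^*$ is nilpotent on $\Ext(G,G)$, then $\lambda$ is the multiplication by a rational number.
\end{lem}
\begin{proof}
The operator $\ad\lambda$ acts on the exact sequence
$$\Hom(G,\hat G)\to\Hom(G,\hat G/G)\to\Ext(G,G)$$
and vanishes on the first term. So it is nilpotent on the middle term.
That term contains $(\hat G/G)\otimes_\Q\Hom(G,\Q)$, on which $\ad\lambda$ acts as $\lambda\otimes1-1\otimes\lambda$.

Consider the ring $\Gamma=\Q[\lambda]\subset\hat G\otimes\Q$.
It acts faithfully on $G\otimes\Q$, and hence on $\Hom(G,\Q)$.
It also acts faithfully on $\hat G/G$: if $f\in\Z[\lambda]$ satisfies $f\hat G\subset G$, then $f\hat G$ is a countable ideal of $\hat G$, which forces $f=0$.
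Therefore $\Gamma\otimes_\Q\Gamma$ acts faithfully on the tensor product, and $\lambda\otimes1-1\otimes\lambda$ is nilpotent in $\Gamma\otimes_\Q\Gamma$.
Since $\Gamma$ has no non-zero nilpotent elements, it is a polynomial ring or a finite product of number fields, and $\Gamma\otimes_\Q\Gamma$ has no non-zero nilpotent elements either.
Thus $\lambda\otimes1=1\otimes\lambda$, which means $\lambda\in\Q$.
\end{proof}

\section{The group structure of $[X,\Aut A]$}
\subsection{The multiplication}
For a ring $R$, we denote by $(1+R)^\times$ the group of invertible elements of the form $1+x$, $x\in R$, in the unitization of $R$.
The next statement is in \cite[Section 2.6]{S2} for unital UCT algebras with finitely generated K-groups.
We need it without these assumptions, and deduce it from \cite{D} and Gabe's form \cite{G} of Kirchberg's classification theorem.

\begin{thm}\label{group}
Let $A$ be a Kirchberg algebra, and let $X$ be a compact metrizable space, assumed path connected if $A$ is unital.
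Then there is a group isomorphism
$$[X,\Aut A]\cong(1+I(C(X)))^\times,$$
natural in $X$. In particular, $\pi_0(\Aut A)=(1+I(\C))^\times$ and $\pi_k(\Aut A)=I(S^{\otimes k})$ for $k\geq1$.
\end{thm}
\begin{proof}
Let $\End A$ be the space of non-zero endomorphisms of $A$, required to be unital if $A$ is.
We view $\alpha\colon X\to\End A$ as a full homomorphism $A\to C(X)\otimes A$, and denote its $C(X)$-linear extension by $\tilde\alpha$.
Let $\iota$ be the constant map with value $\id_A$.

For unital $A$, the maps of mapping cones induced by $\alpha$ and $\iota$ form a Cuntz pair.
Its class $\chi(\alpha)\in KK(C_u,S\otimes C(X)\otimes A)=I(C(X))$ gives a bijection $\chi\colon[X,\End A]\to I(C(X))$ by \cite[Theorem 4.6]{D}.
For stable $A$, we put $\chi(\alpha)=KK(\alpha)-KK(\iota)$.
By \cite[Theorems A, B]{G}, the asymptotic unitary equivalence classes of full homomorphisms correspond bijectively to $KK(A,C(X)\otimes A)$.
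Since the unitary group of the multiplier algebra of $C(X)\otimes A$ is path connected, $\chi$ is again a bijection.
In both cases $\chi(\alpha)q=KK(\alpha)-KK(\iota)$, and additivity of Cuntz pairs gives
$$\chi(\alpha\beta)=\chi(\alpha)+KK(\tilde\alpha)\chi(\beta)=\chi(\alpha)+\chi(\beta)+\chi(\alpha)\chi(\beta).$$
So $1+\chi$ is an isomorphism of monoids, and it remains to identify $[X,\Aut A]$ with the group of invertible elements of $[X,\End A]$.

If $[\alpha]$ is invertible, then $\tilde\alpha$ is invertible in the ideal-related KK-theory of $C(X)\otimes A$ over its primitive ideal space $X$. Moreover, $a$ and $\tilde\alpha(a)$ generate the same ideal for every $a$.
By \cite[Theorems F, G]{G}, such an endomorphism of a nuclear $\cO_\infty$-stable algebra, in the stable or the unital setting, is asymptotically unitarily equivalent to an automorphism preserving every ideal.
Hence $\alpha$ is the limit of a path of maps $\alpha_t\colon X\to\Aut A$, $t\in[0,\infty)$. This proves surjectivity.

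If $\Phi\colon X\times[0,1]\to\End A$ is a homotopy between two maps into $\Aut A$, then $[\Phi]$ is invertible, and we get such a path $\Phi_t$ converging to $\Phi$.
Following $\Phi_t(\cdot,0)$ backwards, then $\Phi_0$, and then $\Phi_t(\cdot,1)$, we obtain a homotopy inside $\Aut A$. This proves injectivity.
\end{proof}

For stable Kirchberg algebras $A$ and $B$, the definition of $\chi$ shows that $\alpha\mapsto\alpha\otimes\id_B$ corresponds to $x\mapsto x\otimes\id_B$.

\subsection{Non-trivial commutators}
Our commutators are modelled on those of a dilation and a translation in the affine group.

\begin{dfn}
We call $(x,y)\in I(B)\times I(B')$ an affine pair with coefficients $(B,B')$ if $y\times y=0$ and one of the following holds:
\begin{itemize}
\item[{\rm(L)}] $y\times x=0$, and $x^{\times c}\times y\neq0$ for all $c\geq0$.
\item[{\rm(R)}] $x\times y=0$, and $y\times x^{\times c}\neq0$ for all $c\geq0$.
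\end{itemize}
The pair is small if each of $B$ and $B'$ is KK-equivalent to $\C$, $S$ or $\cO_{p+1}$ for a prime $p$.
\end{dfn}

\begin{lem}\label{comm}
Suppose that there is an affine pair with coefficients $B\sim C_0(Z)$ and $B'\sim C_0(Y)$, where each of $Y$ and $Z$ is a Moore space $M_p$ or the reduced suspension of a compact metrizable space.
Then, for every $c\geq0$, the group $[Y\times Z^c,\Aut_0A]$ is not nilpotent of class $\leq c$.
\end{lem}
\begin{proof}
The reduced diagonal $Z\to Z\wedge Z\wedge Z$ is null-homotopic; for $M_p$ this holds because the target is $2$-connected.
So $x$ is nilpotent in $I(C(Z))$.
As $Z$ is path connected and $x$ vanishes at the base point, $1+x$ belongs to $[Z,\Aut_0A]$.
The same applies to $1+y$.

Assume (L). We denote by $y_0,x_1,\dots,x_c$ the pull-backs of $y$ and $x$ by the coordinate projections of $X=Y\times Z^c$, and put $y_k=x_k\cdots x_1y_0$.
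Then $y_kx_j=y_ky_j=0$ for all $j,k$, and hence
$$(1+x_k)(1+y_{k-1})(1+x_k)^{-1}(1+y_{k-1})^{-1}=(1+y_{k-1}+y_k)(1-y_{k-1})=1+y_k.$$
The inclusion $C_0(Y)\otimes C_0(Z)^{\otimes c}\to C(X)$ is split injective in KK-theory and sends $x^{\times c}\times y$ to $y_c$.
Thus $1+y_c$ is a non-trivial commutator of length $c+1$.
For (R), we argue in the opposite ring.
\end{proof}

The lemma applies whenever $B$ and $B'$ satisfy the UCT, since we can take double suspensions of spaces with the required K-groups.
For a small pair, we can take $Y$ and $Z$ among $\bS^2$, $\bS^1$ and $M_p$, so that $\dim(Y\times Z^c)\leq2c+2$.

By a splitting of $A$, we mean a KK-equivalence $A\sim A_1\oplus A_2$ such that $u\in K_0(A_1)$ if $A$ is unital.
It induces $Q\sim Q_1\oplus A_2$ and $q=q_1\oplus\id_{A_2}$, where $Q_1$ is the cone of $u\in KK(\C,A_1)$ in the unital case, and $Q_1=A_1$ in the stable case.

\begin{lem}\label{split}
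If a splitting satisfies $KK_*(Q_1,A_2)\neq0$ or $KK_*(A_2,A_1)\neq0$, then there is a small affine pair.
\end{lem}
\begin{proof}
Let $x=0\oplus\id_{A_2}\in I(\C)$, and regard a non-zero homogeneous element $y$ of one of the two groups as an element of $I(\C)$ or $I(S)$.
Then $y\times y=0$.
In the first case $x\times y=y$ and $y\times x=0$, and in the second case $y\times x=y$ and $x\times y=0$.
\end{proof}

\begin{lem}\label{vector}
Let $v\in K_0(E\otimes A)$, $\xi\in KK(Q,F)$ and $\epsilon=\langle\xi,v\rangle$.
\begin{itemize}
\item[$(1)$] If $w\in K_0(A)$ satisfies $\langle\xi,w\rangle=0$ and $\epsilon^{\otimes c}\otimes w\neq0$ for all $c$, then $(\theta_{v,\xi},\theta_{w,\xi})$ is an affine pair with coefficients $(E\otimes F,F)$.
\item[$(2)$] If $A$ is unital and $\epsilon^{\otimes c}\otimes\delta\neq0$ for all $c$, then $(\theta_{v,\xi},\theta_{v,\delta})$ is an affine pair with coefficients $(E\otimes F,E\otimes S)$.
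\end{itemize}
\end{lem}
\begin{proof}
Denote the pair by $(x,y)$.
In (1), equation \eqref{rankone} gives $x\times y=y\times y=0$ and $y\times x^{\times c}=\epsilon^{\otimes c}\otimes y$.
Composing the last element on the right with $(\id_E\otimes q)v$, we get $\epsilon^{\otimes(c+1)}\otimes w\neq0$.
In (2), we have $\delta q=0$, so $y\times x=y\times y=0$, while $x^{\times c}\times y=\epsilon^{\otimes c}\otimes y$.
Composing on the left with $\xi q$, we get $\epsilon^{\otimes(c+1)}\otimes\delta\neq0$.
\end{proof}

\begin{prop}\label{small}
Let $A$ be a UCT Kirchberg algebra, and let $p$ be a prime. There is a small affine pair in each of the following cases.
\begin{itemize}
\item[$(1)$] $K_0(A)$ has an element of order $p$, and $K_0(A)\neq pK_0(A)$. Here the coefficients can be taken to be $(\cO_{p+1},S)$.
\item[$(2)$] $A$ is stable and $|K_0(A)/pK_0(A)|>p$.
\item[$(3)$] $A$ is unital, and either $K_0(A)$ has an element of order $p$ or $K_0(A)\neq\Z u+pK_0(A)$.
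\end{itemize}
\end{prop}
\begin{proof}
Put $P=\cO_{p+1}$. We first give two constructions of $v$ and $\xi$ such that $E\otimes F\sim P$ and $\langle\xi,v\rangle$ generates $K_0(E\otimes F)$.

(a) Suppose that $v\in K_0(A)$ and $f\colon K_0(Q)\to\Z_p$ satisfy $f(qv)=1$.
Then we take $E=\C$, $F=P$ and a lift $\xi$ of $f$.

(b) Suppose that $K_0(A)$ has an element of order $p$.
We take $E=S\otimes P$ and $F=S$, and choose $j\in KK(P,A)$ which is injective on $K_0$.
The map $\Ext(K_0(A),\Z)\to\Ext(\Z_p,\Z)=KK(P,S)$ is surjective, so naturality of the UCT gives $\zeta\in KK(A,S)$ with $\zeta j=\partial$.
We can write $\zeta=\xi q$; in the unital case this follows from $\zeta u\in K_0(S)=0$.
Since $p\cdot\id_E=0$, the map $\id_E\otimes\partial\colon K_0(E\otimes P)\to K_0(E\otimes S)$ is surjective by \eqref{modp}.
We choose a preimage $v_0$ of a generator, and put $v=(\id_E\otimes j)v_0$.

We now apply Lemmas \ref{power} and \ref{vector}.
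In case (1), we use (b) and any $w\notin pK_0(A)$, noting that $\langle\xi,w\rangle\in K_0(S)=0$.
In case (2), we take $v$ and $w$ linearly independent modulo $p$, and use (a) with $f(v)=1$ and $f(w)=0$.

In case (3), either (a) or (b) is available.
The elements $u$ and $\delta$ cannot both be divisible by $p$.
Otherwise $\id_P\otimes u$ and $\id_P\otimes\delta$ would vanish, and \eqref{tri} would give $K_0(P)=0$.
If $u$ is not divisible by $p$, we use Lemma \ref{vector} (1) with $w=u$, which is possible as $qu=0$.
If $\delta$ is not divisible by $p$, we use Lemma \ref{vector} (2).
In all cases the coefficients are KK-equivalent to $P$ or $S$.
\end{proof}

\section{Finite CW-complexes and classifying spaces}
We denote by $c_A(d)$ the supremum of the nilpotency classes of $[X,\Aut_0A]$ over the finite CW-complexes $X$ of dimension at most $d$.

\begin{dfn}
Let $A$ be a Kirchberg algebra, and let $G=K_0(A)\oplus K_1(A)$. We say that $A$ is thin if one of the following holds.
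\begin{itemize}
\item[{\rm(U)}] $A$ is unital, $K_1(A)=0$, $G$ is torsion-free, $G/\Z u$ is divisible, and either $G$ is reduced or $(G,u)\cong(\Q,1)$.
\item[{\rm(S1)}] $A$ is stable, $G$ is non-zero and torsion-free, $|G/pG|\leq p$ for every prime $p$, and every endomorphism of $G$ is the multiplication by a rational number.
\item[{\rm(S2)}] $A$ is stable, and $G\cong\bigoplus_{p\in T}\Z_{p^\infty}$ for a possibly empty set $T$ of primes.
\end{itemize}
\end{dfn}

The embedding $G\subset\hat G$ shows that the reduced groups in (U) are exactly the countable pure subgroups of the rings $\prod_{p\in T}\hat\Z_p$ that contain $1$, with $u=1$.
In (S1) the group $G$ is indecomposable, so one of the two K-groups vanishes.

\begin{thm}\label{main}
For a Kirchberg algebra $A$ satisfying the UCT, the following are equivalent.
\begin{itemize}
\item[$(1)$] $\BAut A$ is an infinite loop space.
\item[$(2)$] $\BAut A$ is an H-space.
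\item[$(3)$] $[X,\Aut A]$ is commutative for every finite CW-complex $X$.
\item[$(4)$] $[X,\Aut_0A]$ is commutative for every finite CW-complex $X$ with $\dim X\leq4$.
\item[$(5)$] $c_A(d)<\lfloor d/2\rfloor$ for some $d$.
\item[$(6)$] $A$ is thin.
\end{itemize}
\end{thm}

The loop space of an H-space is homotopy commutative, so each of (1)--(4) implies the next condition.
We prove $(5)\Rightarrow(6)$ and $(6)\Rightarrow(1)$ in the following two subsections.

\subsection{Determination of the K-groups}
\begin{proof}[Proof of $(5)\Rightarrow(6)$]
By Lemma \ref{comm}, a small affine pair would give $c_A(2c+2)\geq c+1$ for all $c\geq0$, contrary to (5).
So there is no small affine pair.

\emph{The unital case.}
By Proposition \ref{small} (3), the group $K_0(A)$ is torsion-free and $K_0(A)/\Z u$ is divisible.
Let $V$ be the maximal divisible subgroup of $K_0(A)$.
If $u\in V$, then $K_0(A)/V$ is divisible and reduced, so $K_0(A)=V$, and we put $G_1=\Q u$.
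Otherwise $\Z u\cap V=0$, and we choose a complement $G_1$ of $V$ containing $u$.
Either way, $G_1$ is a direct summand containing $u$, and $G_1$ is reduced or $(G_1,u)\cong(\Q,1)$.
Take a splitting into UCT algebras with $K_0(A_1)=G_1$ and $K_1(A_1)=0$.
It suffices to show that $H=K_*(A_2)$ vanishes.

Lemma \ref{split} gives $KK_*(Q_1,A_2)=KK_*(A_2,A_1)=0$.
By the UCT, Lemma \ref{orth} applies to the pairs $(K_*(Q_1),H)$ and $(H,G_1)$.
No prime acts bijectively on both $K_*(Q_1)$ and $G_1$, since it would then act bijectively on $K_0(\C)$ by the five lemma.
Hence every prime acts bijectively on $H$, and $H$ is a rational vector space.
If $H\neq0$, then $G_1=0$ by Lemma \ref{orth} (2).
This gives $Q_1\sim S$ and $KK_*(Q_1,A_2)=H\neq0$, a contradiction. Thus (U) holds.

\emph{The stable case with torsion.}
If $K_i(A)$ has an element of order $p$, it is $p$-divisible by Proposition \ref{small} (1).
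Its $p$-primary part is then divisible, so it has a summand $\Z_{p^\infty}$.
Let $G'$ be a complement of this summand in the graded group $G$.
Lemma \ref{split} gives $\Hom(G',\Z_{p^\infty})=0$.
As $\Z_{p^\infty}$ is injective, $G'$ has no element of infinite order and none of order $p$.
Thus, if $G$ has torsion, it is a torsion group whose non-zero primary parts are Pr\"ufer groups. This is (S2), which also covers $G=0$.

\emph{The stable torsion-free case.}
Let $G\neq0$ be torsion-free.
By Lemma \ref{split} and Lemma \ref{orth} (2), it is indecomposable as a graded group.
So we may assume $G=K_0(A)$, and $G$ is either $\Q$ or reduced.
The group $\Q$ satisfies (S1), so assume that $G$ is reduced.
Proposition \ref{small} (2) gives $|G/pG|\leq p$ for all $p$.

By the UCT, $I(\C)=\End G$, and $I(S)=\Ext(G,G)$ as a bimodule over it.
Let $\lambda\in\End G$ and $y\in\Ext(G,G)$.
On $X=\bS^1\times(\bS^2)^c$, let $y_0$ be the pull-back of $y\in I(C_0(\bS^1))$, and let $x_1,\dots,x_c$ be the pull-backs of $b\otimes\lambda\in I(C_0(\bS^2))$, where $b$ is the Bott element.
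Put $y_k=x_ky_{k-1}-y_{k-1}x_k$.
The reduced diagonal of a sphere is null-homotopic, so every monomial in $y_0,x_1,\dots,x_c$ with a repeated letter vanishes.
Therefore the commutator of $1+x_k$ and $1+y_{k-1}$ is
$$1+y_k(1+x_k)^{-1}(1+y_{k-1})^{-1}=1+y_k.$$
The element $y_c$ is the image of $b^{\otimes c}\otimes(\ad\lambda)^c(y)$ under a split injection.
Take $d$ as in (5) and $c=\lfloor d/2\rfloor-1$.
Then $\dim X\leq d$ and $c_A(d)\leq c$, so $(\ad\lambda)^c(y)=0$ for every $y$.
Lemma \ref{rigid} now gives (S1).
\end{proof}

\subsection{Infinite loop space structures}
\begin{lem}\label{obst}
Let $Y$ be a simply connected CW-complex such that $\pi_{2k}(Y)$ is a rational vector space and $\Hom(\Q,\pi_{2k+1}(Y))=0$ for all $k\geq1$.
Let $L$ be a CW-model of $\prod_{k\geq1}K(\pi_{2k}(Y),2k)$.
Then there is a map $L\to Y$ inducing isomorphisms on all even homotopy groups.
\end{lem}
\begin{proof}
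The reduced integral homology of $L$ is a rational vector space concentrated in even degrees.
We lift the constant map along the Postnikov tower $\{Y_m\}$ of $Y$, which consists of principal fibrations.
The obstruction to lifting from $Y_{m-1}$ to $Y_m$ lies in
$$H^{m+1}(L;\pi_m(Y))\cong\Hom(H_{m+1}(L),\pi_m(Y))\oplus\Ext(H_m(L),\pi_m(Y)).$$
For odd $m$, this vanishes because $\Hom(\Q,\pi_m(Y))=0$ and $H_m(L)=0$.
For even $m$, it vanishes because $H_{m+1}(L)=0$ and $\pi_m(Y)$ is divisible.
For even $m$, moreover, $H^m(L;\pi_m(Y))\to\Hom(\pi_m(L),\pi_m(Y))$ is surjective, so we can alter the lift to make it an isomorphism on $\pi_m$.
The lifts define a map into $\varprojlim Y_m$, which is weakly equivalent to $Y$.
\end{proof}

For a unital subring $R\subset\Q$, let $D_R$ be the unital UCT Kirchberg algebra with $(K_0,u,K_1)=(R,1,0)$.
It is $\cO_\infty$ or the tensor product of $\cO_\infty$ with a UHF algebra of infinite type.
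These algebras and $\cO_2$ are the strongly self-absorbing UCT Kirchberg algebras \cite{TW}.
A group $\Z\subset G\subset\Q$ is a ring if and only if $G/\Z$ is divisible.
By the Kirchberg--Phillips theorem, they are therefore exactly the UCT algebras of type (U) with $\operatorname{rank}G\leq1$.
Recall from \cite{DP} that $\Aut D$ is contractible and $\BAut(D\otimes\K)$ is an infinite loop space for each such algebra $D$.

The next three propositions deal with the remaining thin UCT algebras, and complete the proof of Theorem \ref{main}.

\begin{prop}\label{typeU}
If $A$ is of type {\rm(U)} with $\operatorname{rank}G\geq2$, then $\BAut A$ is weakly equivalent to $\prod_{k\geq1}K(\R,2k)$, where $\R$ is discrete.
In particular, $[X,\BAut A]\cong\prod_{k\geq1}H^{2k}(X;\R)$ for every CW-complex $X$.
\end{prop}
\begin{proof}
Here $G$ is reduced and $u\neq0$. Thus $K_1(Q)=0$, and $H=K_0(Q)=G/\Z u$ is divisible.
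The UCT gives $I(\C)=\Hom(H,G)=0$ and $I(S)=\Ext(H,G)$.

Let $p$ be a prime with $G\neq pG$.
Since $G=\Z u+pG$, we have $u\notin pG$.
An equation $pg=mu$ then forces $p\mid m$ and $g\in\Z u$, so $p$ acts bijectively on $H$.
All other primes act bijectively on $G$.
Hence $\Ext(H,G)$ is a rational vector space.
Its cardinality is at most $2^{\aleph_0}$ by countability, and at least $2^{\aleph_0}$ by \eqref{big} since $H\supset\Q$.
So it is isomorphic to $\R$.
By Theorem \ref{group}, the odd homotopy groups of $\BAut A$ vanish and the positive even ones are $\R$. Now Lemma \ref{obst} applies.
\end{proof}

\begin{prop}
Let $A$ be of type {\rm(S1)}, and put $R=\End G\subset\Q$ and $W=\Ext(G,G)$.
Then $\BAut A$ is weakly equivalent to $\BAut(D_R\otimes\K)\times\prod_{k\geq1}K(W,2k)$.
\end{prop}
\begin{proof}
By Theorem \ref{group}, the space $\BAut A$ has $\pi_1=R^\times$, $\pi_{2k}=W$ and $\pi_{2k+1}=R$ for $k\geq1$.
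The group $W$ is divisible.
The kernel of $p$ on $W$ is the cokernel of $\End G\to\Hom(G,G/pG)$, which vanishes because the target is generated by the quotient map.
So $W$ is a rational vector space.

Let $L$ be a CW-model of $\prod_{k\geq1}K(W,2k)$.
There is a map $f\colon L\to\BAut A$ inducing isomorphisms on the even homotopy groups.
Indeed, if $R\neq\Q$, we apply Lemma \ref{obst} to the universal cover, and if $R=\Q$, then $G=\Q$ and $W=0$.

Put $A'=D_R\otimes\K\otimes A$.
Since $R\otimes G=G$, the natural embedding $A\to A'$ is a KK-equivalence, and $\Aut A\to\Aut A'$ is a weak equivalence by Theorem \ref{group}.
The tensor product of automorphisms gives a map
$$\BAut(D_R\otimes\K)\times L\xrightarrow{\id\times f}\BAut(D_R\otimes\K)\times\BAut A\to\BAut A'.$$
The first factor has homotopy groups only in odd degrees, where the map induces the identity of $R^\times$ or $R$.
The second has homotopy groups only in even degrees, where the map induces isomorphisms.
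Hence it is a weak equivalence.
\end{proof}

\begin{prop}
If $A$ is of type {\rm(S2)}, then $\BAut A$ is an infinite loop space.
\end{prop}
\begin{proof}
The UCT gives $I(\C)=\prod_{p\in T}\hat\Z_p$ and $I(S)=0$.
Put $Y_p=\BAut(D_{\Z_{(p)}}\otimes\K\otimes A)$.
For $p\in T$, its homotopy groups are $\pi_1=\hat\Z_p^\times$, $\pi_{2k}=0$ and $\pi_{2k+1}=\hat\Z_p$ for $k\geq1$, and the natural map $\BAut A\to\prod_{p\in T}Y_p$ is a weak equivalence.
So it suffices to treat $Y=Y_p$.
The fundamental group acts on the higher homotopy groups by conjugation in the commutative ring $\hat\Z_p$, so $Y$ is a simple space.

We use the $p$-completion $Z\to Z^\wedge_p$ of Bousfield and Kan.
If $Z$ is connected and simple, and each $\pi_k(Z)$ has bounded $p$-torsion, then $\pi_k(Z_p^\wedge)$ is the $p$-adic completion of $\pi_k(Z)$ (see \cite[Chapter VI, 5.1]{BK}).
The $p$-completion of a connected infinite loop space is the infinite loop space of the $p$-completed spectrum.

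Write $\hat\Z_p^\times=\mu\times U$, where $\mu$ is cyclic of order $p-1$ and $U=1+p\hat\Z_p$.
The $p$-adic completion of this group is $U$, so $Y\to Y_p^\wedge\times K(\mu,1)$ is a weak equivalence.
Let $\Gamma\subset\Z_{(p)}^\times$ be generated by $1+p$ for odd $p$, and by $-1$ and $5$ for $p=2$.
The inclusion identifies the $p$-adic completion of $\Gamma$ with $U$.

Let $Z$ be the covering space of $\BAut(D_{\Z_{(p)}}\otimes\K)$ with fundamental group $\Gamma$.
It is an infinite loop space, being the fibre of an infinite loop map to $K(\Z_{(p)}^\times/\Gamma,1)$.
Tensoring with $\id_A$ gives a map $Z\to Y$, which induces the inclusions $\Gamma\subset\hat\Z_p^\times$ and $\Z_{(p)}\subset\hat\Z_p$ on the non-zero homotopy groups.
Therefore $Z_p^\wedge\to Y_p^\wedge$ is a weak equivalence, and $Y$ is weakly equivalent to the infinite loop space $Z_p^\wedge\times K(\mu,1)$.
\end{proof}

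\subsection{Examples and the nilpotency class}
Reading off the finitely generated groups in the definition of thinness, we get the following.

\begin{cor}
Among the UCT Kirchberg algebras with finitely generated K-groups, $\BAut A$ is an H-space for exactly five: $\cO_2$, $\cO_\infty$, and the stable algebras with $(K_0,K_1)=(0,0)$, $(\Z,0)$ and $(0,\Z)$.
\end{cor}

\begin{ex}\label{exotic}
For a transcendental $t\in\hat\Z_p$, let $G_t=\hat\Z_p\cap(\Q+\Q t)$, a pure subgroup of rank two containing $1$.
Homomorphisms between these groups are multiplications by $p$-adic integers.
It follows that $\End G_t=\Z_{(p)}$, and that each $G_t$ is isomorphic to $G_s$ for only countably many $s$.
So the unital UCT Kirchberg algebras with $(K_0,u,K_1)=(G_t,1,0)$ give continuum many thin algebras that are not strongly self-absorbing. Their stabilizations are thin as well.
\end{ex}

\begin{thm}\label{class}
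If a UCT Kirchberg algebra $A$ is not thin, then $\lfloor d/2\rfloor\leq c_A(d)\leq d$ for all $d$.
Each of the two bounds is attained for all $d$ by a suitable $A$.
For $2\leq n<\infty$, we have
$$c_{\cO_{n+1}}(d)=\lceil d/2\rceil.$$
\end{thm}
\begin{proof}
The lower bound is part of Theorem \ref{main}.
For upper bounds we use G.~W.~Whitehead's filtration argument \cite[Chapter X]{W}.
Let $F_k\subset[X,\Aut_0A]$ consist of the classes that are trivial on the skeleton $X^{(k-1)}$.
Then $F_1$ is the whole group, $F_{d+1}$ is trivial, and $F_k=F_{k+1}$ if $\pi_k(\Aut A)=0$.
A commutator of elements of $F_1$ and $F_k$ factors through the $k$-connected complex $(X/X^{(0)})\wedge(X/X^{(k-1)})$, so it lies in $F_{k+1}$.
Hence
\begin{equation}\label{upper}
c_A(d)\leq\#\{1\leq k\leq d\mid\pi_k(\Aut A)\neq0\}\leq d.
\end{equation}

If $A$ is unital with $(K_0,u,K_1)=(\Z^2,(1,0),0)$, then $A$ is not thin, $Q\sim\C$, and the odd homotopy groups of $\Aut A$ vanish.
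So $c_A(d)=\lfloor d/2\rfloor$.

Let $A\sim\C\oplus\C\oplus S$ be stable.
Then $I(C(X))$ consists of the $3\times3$ matrices whose $(i,j)$-entry lies in $K^1(X)$ if exactly one of $i,j$ is $3$, and in $K^0(X)$ otherwise. The entries multiply as usual up to sign.
Let $t_1,\dots,t_d\in K^1((\bS^1)^d)$ come from the generators of the factors.
Starting from $1+t_1e_{13}$ and taking commutators successively with $1+t_2e_{32}$, $1+t_3e_{23}$, $1+t_4e_{32},\dots$, we reach $1\pm t_1\cdots t_de_{1j}\neq1$ with $j\in\{2,3\}$.
So $c_A(d)=d$.

For $A=\cO_{n+1}$ we have $Q\sim S$, so the even homotopy groups of $\Aut A$ vanish, and \eqref{upper} gives $c_A(d)\leq\lceil d/2\rceil$.
For a prime $p\mid n$, Proposition \ref{small} (1) and Lemma \ref{comm} show that the $(2c+1)$-dimensional complex $\bS^1\times(M_p)^c$ gives class at least $c+1$.
\end{proof}

In particular, the number $4$ in Theorem \ref{main} cannot be lowered.
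The group $[X,\Aut\cO_{n+1}]$ is commutative for complexes of dimension at most two, and non-commutative for $X=\bS^1\times M_p$ with $p\mid n$.

\begin{rem}
Removing the UCT from Theorem \ref{main} is equivalent to solving the UCT problem affirmatively.
Suppose that a separable nuclear C*-algebra $B$ fails the UCT.
Let $N$ be a nuclear cone of a KK-element from a commutative algebra to $B$ inducing an isomorphism of K-groups.
Then $K_*(N)=0$ and $KK(N,N)\neq0$.
There is a unital Kirchberg algebra $A\sim N\oplus N$ (see \cite[Section 8.4]{R}), and it is thin.
However, Lemmas \ref{comm} and \ref{split} do not use the UCT, and they give $c_A(d)\geq\lfloor d/2\rfloor$ for all $d$.
\end{rem}

\section{Compact metrizable spaces}
The K-groups of a compact metrizable space need not be finitely generated.
This provides further affine pairs, which rule out algebras such as those of Example \ref{exotic}.

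\begin{lem}\label{rank}
Let $A$ be a thin UCT Kirchberg algebra such that $G=K_*(A)$ is non-zero and torsion-free.
If $G$ is not isomorphic to a unital subring of $\Q$, then there is an affine pair whose coefficients satisfy the UCT.
\end{lem}
\begin{proof}
We may assume $G=K_0(A)$.
Suppose first that $\operatorname{rank}G\geq2$.
Choose linearly independent $v,w\in G$, with $w=u$ in the unital case.
Let $F$ be the UHF algebra with $K_0(F)=\Q$.
The UCT gives $\xi\in KK(Q,F)$ with $\epsilon=\langle\xi,v\rangle=1$ and $\langle\xi,w\rangle=0$.
For $c\geq1$, the element $\epsilon^{\otimes c}\otimes w$ is $1\otimes w\neq0$ in $\Q\otimes G$, so Lemma \ref{vector} (1) applies.

If $G$ has rank one, then $A$ is stable, since the rank one groups in (U) are rings.
We may assume $\Z\subset G\subset\Q$, and write $G/\Z=\bigoplus_p\Z_{p^{h_p}}$.
The set $T=\{p\mid0<h_p<\infty\}$ is infinite, as otherwise $(\prod_{p\in T}p^{h_p})G$ would be a unital subring of $\Q$.
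Put
$$B=\bigoplus_{p\in T}\cO_{p+1},\qquad M=K_0(B\otimes A)=\bigoplus_{p\in T}G/pG\cong\bigoplus_{p\in T}\Z_p.$$
We have $K_1(B\otimes A)=0$, and so $I(B)=\Hom(G,M)$ and $I(S\otimes B)=\Ext(G,M)$.

For $p\in T$ we have $1\in pG$, so $g\in G$ lies in $pG$ unless $p$ divides the denominator of $g$.
Thus $g\mapsto(g+pG)_{p\in T}$ defines an element $x\in I(B)$.
The element $\id_B\otimes x$ induces an isomorphism $K_0(B\otimes A)\to K_0(B\otimes B\otimes A)$, namely the identity of $G/pG$ on each primary part.
Lift its inverse to $r\in KK(B\otimes B\otimes A,B\otimes A)$.
Then $r(\id_B\otimes x)$ is a KK-equivalence, and hence $\id_B\otimes x$ has a left inverse.

The group $\Ext(G,M)$ is the cokernel of $M\to\Ext(G/\Z,M)$.
The target contains the uncountable group $\prod_{p\in T}\Z_p$, so there is a non-zero $y\in I(S\otimes B)$.
Using the left inverse repeatedly, we get $x^{\times c}\times y\neq0$ for all $c$.
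On the other hand, $\Ext(G,M)$ is divisible, so $\id_{\cO_{p+1}}\otimes y=0$ for every $p$.
Since KK-theory takes direct sums in the first variable to products, $\id_B\otimes y=0$.
Therefore $y\times x=0$ and $y\times y=0$.
\end{proof}

The next lemma is an Eckmann--Hilton argument based on the tensor flip.
The groups in it also appear in Tikuisis's work on approximately inner flips \cite{T}.

\begin{lem}\label{EH}
Let $A$ be a stable UCT Kirchberg algebra such that $K_*(A)$ is isomorphic to a unital subring of $\Q$ or to $\bigoplus_{p\in T}\Z_{p^\infty}$.
Then the ring $I(C(X))$ is commutative for every compact metrizable space $X$.
\end{lem}
\begin{proof}
Write $\mathcal R(N)$ for the ring $KK(N,C(X)\otimes N)$, so that $\mathcal R(S\otimes N)\cong\mathcal R(N)$.
First let $N$ be either $D_R$ or the mapping cone $N_p$ of $\C\to\M_{p^\infty}$, for which $K_*(N_p)=\Z_{p^\infty}$.
The unit $\C\to D_R$ and the evaluation $N_p\to\C$, respectively, become KK-equivalences after tensoring with $N$.
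Hence $N\otimes N\sim N$, and the ring homomorphism $\mathcal R(N)\to\mathcal R(N\otimes N)$, $x\mapsto x\otimes\id_N$, is injective.

The ring $KK(N\otimes N,N\otimes N)$ is $R$ or $\hat\Z_p$.
It is an integral domain, so the flip $\sigma$, whose square is $1$, equals $\pm1$.
Thus $y\otimes\id_N=\sigma(\id_N\otimes y)\sigma=\id_N\otimes y$ for $y\in\mathcal R(N)$.
The last element commutes with every $x\otimes\id_N$, so $\mathcal R(N)$ is commutative.
This settles the case of a subring.

In the torsion case, $A\sim\bigoplus_{p\in T}A_p$, where $A_p$ is $N_p$ or $S\otimes N_p$.
The prime $p$ acts bijectively on the K-groups of $C(X)\otimes\bigoplus_{l\neq p}A_l$, so the UCT shows that every KK-element from $A_p$ to this algebra vanishes.
Therefore $\mathcal R(A)=\prod_{p\in T}\mathcal R(A_p)$ as rings.
\end{proof}

We can now prove the second classification theorem.

\begin{thm}\label{compact}
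For a Kirchberg algebra $A$ satisfying the UCT, the following are equivalent.
\begin{itemize}
\item[$(1)$] $[X,\Aut A]$ is commutative for every compact metrizable space $X$.
\item[$(2)$] $[X,\Aut_0A]$ is nilpotent for every compact metrizable space $X$.
\item[$(3)$] Either $A$ is strongly self-absorbing, or $A$ is stable and $K_0(A)\oplus K_1(A)$ is isomorphic to a unital subring of $\Q$ or to a divisible subgroup of $\Q/\Z$.
\end{itemize}
\end{thm}
\begin{proof}
The implication $(1)\Rightarrow(2)$ is clear.
The implication $(3)\Rightarrow(1)$ follows from the contractibility of $\Aut A$ in the unital case, and from Theorem \ref{group} and Lemma \ref{EH} in the stable case.

Assume (2).
A countable product of compact metrizable spaces retracts onto each factor, so the nilpotency classes of the groups $[X,\Aut_0A]$ are bounded independently of $X$.
Hence $A$ is thin by Theorem \ref{main}, and by Lemma \ref{comm} there is no affine pair whose coefficients satisfy the UCT.
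For stable $A$, Lemma \ref{rank} gives (3).
For unital $A$, it shows that $A$ is of type (U) with $\operatorname{rank}G\leq1$, that is, $A$ is strongly self-absorbing.
\end{proof}

\begin{cor}
For a unital Kirchberg algebra $A$ satisfying the UCT, the topological group $\Aut A$ is homotopy commutative if and only if it is contractible, if and only if $A$ is strongly self-absorbing.
\end{cor}

\end{document}
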